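\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Laguerre functions of several variables and parabolic bases for arbitrary Jack parameter}
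\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce Laguerre functions in $n$ variables, labelled by decreasing $n$-tuples of integers, for every Jack parameter $\te>0$. They diagonalize a commuting family of doubly infinite difference operators, the parabolic elements of a Cherednik algebra. The joint spectral measure is shown to be a scaling limit of the norms of the compact basis vectors. This gives explicit orthogonality and completeness relations for the principal series, the complementary series, all singular series, and all but finitely many members of the discrete series of each signature. The same limit extends Shimura's functional equation for confluent hypergeometric functions on tube domains to every $\te>0$ and every signature.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic element of $\su(1,1)$ acts in an irreducible unitary representation by a three-term recurrence. In the discrete series this recurrence is solved by Laguerre polynomials. In the principal and complementary series it is doubly infinite. Building on Masson and Repka \cite{MR}, Groenevelt \cite{Gr} determined the spectral measure in this case. He obtained an orthogonal basis of Laguerre functions on $\R$, and used it to find Clebsch-Gordan coefficients for parabolic bases.

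The polynomial half of this picture exists in $n$ variables for every value of the Jack parameter $\te$, see Baker and Forrester \cite{BF} and van Diejen \cite{vD}. The associated Riesz measures and Laplace transforms were studied by R\"osler \cite{Ro}, Brennecken and R\"osler \cite{BR}, and Sahi and Zhang \cite{SZ}. These works concern a single orthant, as do the $K$-Bessel functions and zeta distributions of Brennecken \cite{Br}. Unitary lowest weight modules of Cherednik algebras are treated in \cite{ES,Gri}.

The non-polynomial half involves all orthants. To our knowledge it has been available only when $2\te$ is the Peirce constant of a Euclidean Jordan algebra, so that a Lie group is present. For those values, Shimura \cite{Sh} proved a functional equation for confluent hypergeometric functions of every signature. Kashiwara and Vergne \cite{KV} and Sahi \cite{Sa1,Sa2} determined unitary constituents of degenerate principal series and constructed $L^2$-models for them.

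Here we obtain such results for all $n$ and all $\te>0$. The role of $\su(1,1)$ is taken by an algebra of Dunkl operators, a form of the rational Cherednik algebra of type $B_n$ (cf.~\cite{BEF}). Its compact basis consists of Jack polynomials $P_\la$, $\la_1\ge\dots\ge\la_n$, $\la_j\in\Z$. An invariant inner product is described by a weight $\ga(\la)\geq0$. The main result, Theorem \ref{thm:main}, diagonalizes the commuting parabolic operators by Laguerre functions $\Psi_\la$. Its spectral measure is
\[
\mu=\lim_{\eps\downarrow0}\ \eps^{n(d-s)}\sum_\la\ga(\la)N(\la)\,\delta_{2\eps\la},
\]
where $1/N(\la)$ is the squared norm of $P_\la$ on the torus, $d=1+\te(n-1)$, and $s$ is the series parameter. We evaluate this limit in closed form. It is either a Laguerre type weight on a union of orthants, or a weight on vectors of a fixed lower rank and signature. Theorem \ref{thm:Kummer} is the extension of Shimura's equation.

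The idea that $K$-types determine the Fourier support is due to Kashiwara and Vergne \cite{KV}, and the recursion for $\ga$ is the one found for groups in \cite{Sa2}. What replaces the group in our proofs is the exact dilation invariance of the inner product. It converts the limit from Jack polynomials to Bessel functions into an identity.

Two things are not done. We give no analogue of the product formula of \cite{Gr}. For some representations with $-d\le s<0$ we determine the spectral measure only off the hyperplanes $x_j=0$, and do not prove that these carry no mass.

In \S\ref{sec:Lag} we define the Laguerre functions, treat the principal series, and prove the scaling formula and the functional equation. In \S\ref{ssec:reps} we describe the other unitary series and prove self-adjointness. The spectral measure is computed in \S\ref{ssec:measure}, and completeness is proved in \S\ref{ssec:complete}.

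\emph{Notations.} Throughout, $n\geq1$, $\te>0$ and $d=1+\te(n-1)$. We write $\det x=x_1\cdots x_n$, and $\Om_p$ for the set of $x\in\R^n$ with $p$ positive and $n-p$ negative coordinates. Let $\La=\{\la\in\Z^n:\la_1\ge\dots\ge\la_n\}$, let $e_j$ be the unit vectors, and put
\[
|\la|=\sum_j\la_j,\qquad y_j=y_j(\la)=\la_j-\te(j-1).
\]
Transpositions are denoted by $s_{jk}$, and $S_j=\sum_{k\ne j}s_{jk}$. The space of \emph{symmetric} Schwartz functions on $\R^n$ is $\cS$. Finally,
\[
dm(t)=\frac1{c_\te}\prod_{j<k}|t_j-t_k|^{2\te}\,dt,\qquad c_\te=(2\pi)^{n/2}\prod_{j=1}^n\frac{\Ga(1+j\te)}{\Ga(1+\te)}.
\]
This measure is homogeneous of degree $nd$.

\section{Laguerre functions}\label{sec:Lag}

We first recall the standard facts that we use. The Dunkl operators
\[
T_j=\partial_{t_j}+\te\sum_{k\ne j}\frac{1-s_{jk}}{t_j-t_k}
\]
commute and satisfy $T_jt_j=t_jT_j+1+\te S_j$. They obey the Leibniz rule if one factor is symmetric. The Dunkl transform $F\mapsto\widehat F$ is unitary on $L^2(dm)$ and bijective on $\cS$. It takes $T_j$ to $ix_j$ and $t_j$ to $iT_j$, see \cite{dJ1}. For symmetric $F$,
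\[
\widehat F(x)=\int_{\R^n}F(t)J(-ix,t)\,dm(t),
\]
where $J$ is the Bessel function of type $A$, and $|\partial_x^\alpha J(ix,t)|\le|t|^{|\alpha|}$. We put $X_j=-iT_j$.

Let $z_j=(1+it_j)/(1-it_j)\in\T$, let $D_j$ be the Dunkl operators in $z$, and let $\cP=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$. We use the inner product
\[
\inprod fg=\int_{\R^n}f\bar g\,\prod_j(1+t_j^2)^{-d}\,dm(t),
\]
which is a multiple of the torus inner product with weight $\prod_{j<k}|z_j-z_k|^{2\te}$. The Cherednik operators $Y_j=z_jD_j+\te(1-n)+\te\sum_{k>j}s_{jk}$ are symmetric. Their joint eigenfunctions are the nonsymmetric Jack polynomials $E_\eta$, $\eta\in\Z^n$, which form an orthogonal basis of $\cP$. Put $\tau f(z)=f(z_n,z_1,\dots,z_{n-1})$ and $\eta'=(\eta_2,\dots,\eta_n,\eta_1+1)$. Then
\begin{equation}\label{eq:raise}
E_{\eta'}=z_n\,\tau E_\eta,\qquad Y_nE_\eta=\big(\eta_n-\te\,\#\{k<n:\eta_k\ge\eta_n\}\big)E_\eta,
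\end{equation}
see \cite{KS,Op} and \cite[\S3]{BR}. Let $\cP_\la$ be the span of the $E_\eta$ whose decreasing rearrangement is $\la$. It is invariant under permutations, and $\sum Y_j^2$ acts on it by $\sum y_j^2$.

The symmetric elements of $\cP_\la$ are the multiples of the Jack polynomial $P_\la$, which we normalize by $P_\la(1,\dots,1)=1$. Then $|P_\la|\le1$ on $\T^n$. By \cite[VI.10]{Mac} and Dyson's integral,
\begin{equation}\label{eq:N}
N(\la):=\frac1{\inprod{P_\la}{P_\la}}=\frac{2^{nd}n!}{c_\te}\prod_{j<k}\frac{(y_j-y_k)\,\Ga(y_j-y_k+\te)}{\Ga(y_j-y_k+1-\te)}.
\end{equation}
The Pieri rule reads
\begin{equation}\label{eq:Pieri}
\Big(\sum_jz_j^{\pm1}\Big)P_\la=\sum_jA_j^\pm(\la)P_{\la\pm e_j},\qquad A_j^\pm(\la)=\prod_{k\ne j}\Big(1\pm\frac\te{y_j-y_k}\Big).
\end{equation}
Finally, by \cite[\S4]{OO} or \cite[Thm.~4.13]{dJ2}, locally uniformly in $t$,
\begin{equation}\label{eq:limit}
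P_\la(e^{i\eps t_1},\dots,e^{i\eps t_n})\to J(ix,t)\qquad\text{if }\eps\downarrow0,\ \eps\la\to x.
\end{equation}

For $a,b\in\C$ we set
\[
s=a-b,\qquad\omega_{a,b}(t)=\prod_j(1-it_j)^{-a}(1+it_j)^{b-d},\qquad V_{a,b}=\omega_{a,b}\,\cP.
\]
We identify $F=\omega_{a,b}f$ with $f$, and write $F_\la=F^{a,b}_\la=\omega_{a,b}P_\la$. The space $V^\infty_{a,b}=\omega_{a,b}C^\infty(\T^n)$ contains $\cS$. For $F=\omega_{a,b}f$ and $G=\omega_{\bar b,\bar a}g$ we have
\begin{equation}\label{eq:pair}
\int F\overline G\,dm=\inprod fg.
\end{equation}
On $V_{a,b}$ we define, in terms of $f$, the operators
\[
L_j^-=D_j+\frac{b-d}{z_j},\qquad L_j^0=D_jz_j+z_jD_j+a+b-2d,\qquad L_j^+=z_jD_jz_j+(a-d)z_j.
\]

\begin{prop}\label{prop:action}
\textup{(i)} In terms of $F$,
\[
L_j^-+L_j^0+L_j^+=2X_j,\qquad L_j^+-L_j^-=T_jt_j+t_jT_j+s,\qquad L_j^0=-i(T_j+t_jT_jt_j+st_j).
\]
\textup{(ii)} Let $\la$ be the decreasing rearrangement of $\eta$, and $j=1+\#\{k:\eta_k>\eta_1\}$. Then $\tau E_\eta\in\cP_\la$, $E_{\eta'}\in\cP_{\la+e_j}$, and
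\[
L_n^+\,\tau E_\eta=(y_j+a)E_{\eta'},\qquad L_n^-E_{\eta'}=(y_j+b)\,\tau E_\eta.
\]
\textup{(iii)} For the pairing \eqref{eq:pair}, $(L_j^\pm)^*=L_j^\mp$ and $(L_j^0)^*=L_j^0$.
\end{prop}

\begin{proof}
Put $u_j=1+z_j$. Then $1-it_j=2/u_j$, $1+it_j=2z_j/u_j$ and $t_j-t_k=-2i(z_j-z_k)/u_ju_k$. Hence $T_j=\frac i2(u_jD_ju_j-du_j)$. Since $\omega_{a,b}$ is symmetric, $X_j$ acts on $f$ by
\begin{equation}\label{eq:X}
X_j=\tfrac12u_j\Big[\Big(D_j+\frac{b-d}{z_j}\Big)u_j+s\Big].
\end{equation}
Expanding gives the first formula in (i). It also follows from \eqref{eq:X} that
\[
(1\pm it_j)T_j(1\pm it_j)\pm is(1\pm it_j)=2iL_j^\pm,
\]
which gives the other two.

For (ii), use $L_n^+=(Y_n+a-1)z_n$ and $L_n^-=z_n^{-1}(Y_n+b-1)$. By \eqref{eq:raise}, $Y_nE_{\eta'}=(y_j+1)E_{\eta'}$. Part (iii) follows for $j=n$ from these expressions and from $L_n^0=2Y_n+\te S_n+a+b-1$. The other $j$ are obtained by permutation.
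\end{proof}

On symmetric functions, $H=\sum L_j^0$, $B=\sum L_j^+$ and $C=-\sum L_j^-$ are first order operators satisfying the commutation relations of $\su(1,1)$. The parabolic element $H+B-C$ equals $2\sum X_j$. It belongs to the commutative algebra of symmetric polynomials in $X_1,\dots,X_n$, which we want to diagonalize.

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_R(t)=\prod_j\chi(t_j/R)$.

\begin{lem}\label{lem:decay}
Let $F\in V_{a,b}$ and $G=(\det X)^hF$ with $h\in\Z_{\geq0}$. Then
\[
|G(t)|\le C\prod_j(1+t_j^2)^{-(d+\Re s+h)/2}.
\]
If $h>M$, then $\chi_RG\to G$ in $\omega_{a,b}C^M(\T^n)$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $U=\prod u_j$. By \eqref{eq:X} and the Leibniz rule, $X_j$ maps $U^h\cP$ into $u_jU^h\cP$. As the $X_j$ commute, $\det X$ maps $U^h\cP$ into $\bigcap_ju_jU^h\cP=U^{h+1}\cP$. So $G\in\omega_{a,b}U^h\cP$. Since $|u_j|=2(1+t_j^2)^{-1/2}$, the bound follows. The last claim holds because $\chi(t_j/R)u_j^h\to u_j^h$ in $C^M(\T)$.
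\end{proof}

\begin{Def}\label{def:Psi}
For $\la\in\La$ and $\det x\ne0$ the Laguerre function is
\[
\Psi_\la(x)=\Psi^{a,b}_\la(x)=(\det x)^{-h}\int_{\R^n}\big((\det X)^hF_\la\big)(t)\,J(-ix,t)\,dm(t),
\]
where $h$ is so large that the integral converges absolutely.
\end{Def}

So $\Psi_\la$ is the restriction to $\{\det x\neq0\}$ of the tempered distribution $\widehat{F_\la}$, and it does not depend on $h$. By Lemma \ref{lem:decay} it is smooth in $x$ and entire in $(a,b)$.

\begin{prop}\label{prop:rec}
With $\beta_\la=2|\la|+n(a+b-d)$, the Laguerre functions satisfy
\begin{equation}\label{eq:rec}
2\Big(\sum_jx_j\Big)\Psi_\la=\sum_j(y_j+a)A_j^+\Psi_{\la+e_j}+\beta_\la\Psi_\la+\sum_j(y_j+b-1)A_j^-\Psi_{\la-e_j}
\end{equation}
and
\[
\sum_j\Big(x_j-x_j\partial_j^2-(1-s)\partial_j-2\te\sum_{k\ne j}\frac{x_j}{x_j-x_k}\partial_j\Big)\Psi_\la=\beta_\la\Psi_\la.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:action}(ii), the component of $L_k^+$ from $\cP_\la$ to $\cP_{\la+e_j}$ is $y_j+a$ times that of multiplication by $z_k$. For $L^-_k$ and $z_k^{-1}$, from $\cP_\la$ to $\cP_{\la-e_j}$, the factor is $y_j+b-1$. Also $HF_\la=\beta_\la F_\la$. Now \eqref{eq:Pieri} gives \eqref{eq:rec}. By Proposition \ref{prop:action}(i), the Dunkl transform takes $H$ to $\sum_j(x_j-T_jx_jT_j+sT_j)$. On symmetric functions this is the stated operator.
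\end{proof}

For the principal series, orthogonality is now immediate.

\begin{thm}\label{thm:principal}
If $b=\bar a$, the functions $N(\la)^{1/2}\Psi_\la$, $\la\in\La$, form an orthonormal basis of $L^2_\sym(\R^n,dm)$.
\end{thm}

\begin{proof}
By \eqref{eq:pair} the functions $N(\la)^{1/2}F_\la$ form such a basis, and the Dunkl transform is unitary.
\end{proof}

The other series need an intertwining operator. Consider functions $\ga:\La\to\C$ with
\begin{equation}\label{eq:gamma}
(y_j+a)\,\ga(\la+e_j)=(y_j+b)\,\ga(\la)\qquad\text{whenever }\la,\la+e_j\in\La.
\end{equation}
For each $j$, cut $\Z$ between $k$ and $k+1$ if $k-\te(j-1)\in\{-a,-b\}$. This gives at most three intervals. A \emph{box} is a nonempty set $\La\cap(I_1\times\dots\times I_n)$, where $I_j$ is one of these intervals. Let $\ga$ also denote the operator on $\cP$ that acts on $\cP_\la$ by $\ga(\la)$, and define
\[
Q(F,G)=\inprod{\ga f}g,\qquad F=\omega_{a,b}f,\quad G=\omega_{\bar a,\bar b}\,g.
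\]

\begin{lem}\label{lem:gamma}
Let $\ga$ satisfy \eqref{eq:gamma}.

\textup{(i)} On each box, $\ga(\la)$ is a constant times $\prod_jg_j(\la_j)$. Here $g_j$ has no zeros, and $|k|^sg_j(k)$ has a finite nonzero limit at each infinite end of $I_j$. In particular $|\ga(\la)|\le C\prod_j(1+|\la_j|)^{-\Re s}$, and for $0\le p\le n$ the limit
\[
\kappa_p=\lim\ \ga(\la)\prod_j|\la_j|^s,\qquad\la_p\to+\infty,\quad\la_{p+1}\to-\infty,
\]
exists. (A condition on $\la_0$ or $\la_{n+1}$ is omitted.)

\textup{(ii)} The operator $\ga:V_{a,b}\to V_{b,a}$ intertwines the permutations and all $L_j^\pm$, $L_j^0$.

\textup{(iii)} For some $M$, the form $Q$ is continuous in the $C^M(\T^n)$-norms of $f$ and $g$.
\end{lem}

\begin{proof}
Let $\la,\la'$ lie in one box. Repeatedly lower the last coordinate of $\la$ that exceeds the corresponding coordinate of $\la'$. This joins $\la$ to the coordinatewise minimum inside the box, and the same can be done for $\la'$. So \eqref{eq:gamma} determines $\ga$ on the box up to a constant, with $g_j(k+1)/g_j(k)=(k-\te(j-1)+b)/(k-\te(j-1)+a)$. Stirling's formula gives (i).

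For $L_n^\pm$, part (ii) is \eqref{eq:gamma} combined with Proposition \ref{prop:action}(ii). The operator $L_n^0$ preserves $\cP_\la$ and depends only on $a+b$. For (iii), note that $|\ga(\la)|$ is bounded by a constant times a power of $1+\sum y_j^2$, and that $Y_j$ maps $C^{M+1}$ continuously to $C^M$.
\end{proof}

The next formula is the basis of all that follows.

\begin{prop}\label{prop:scale}
Let $\ga$ satisfy \eqref{eq:gamma}, and let $\ph,\psi\in\cS$. For every $\eps\in(0,1]$,
\begin{equation}\label{eq:scale}
Q(\ph,\psi)=\eps^{n(d-s)}\sum_{\la\in\La}\ga(\la)N(\la)\,\ph_\eps(\la)\overline{\psi_\eps(\la)},
\end{equation}
where $\ph_\eps(\la)=\widehat\ph(2\eps\la)+o(1)$ as $\eps\downarrow0$, uniformly for bounded $\eps\la$, and
\[
|\ph_\eps(\la)|\le C_h(1+\eps\|\la\|)^{-h}\qquad\text{for all }h,
\]
uniformly in $\eps$. The same holds for $\psi_\eps$. If $\Re s<1$, then
\begin{equation}\label{eq:Qint}
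Q(\ph,\psi)=\sum_{p=0}^n\kappa_p\int_{\Om_p}\widehat\ph\;\overline{\widehat\psi}\;|\det(x/2)|^{-s}\,dm(x).
\end{equation}
\end{prop}

\begin{proof}
The dilations $F\mapsto\eps^{-n(d+s)/2}F(\cdot/\eps)$ form a smooth one-parameter group on $V^\infty_{a,b}$, because $\omega_{a,b}(t/\eps)/\omega_{a,b}(t)$ is smooth on $\T^n$. On symmetric functions its generator is a real multiple of
\[
2\sum_jt_j\partial_{t_j}+n(d+s)=\sum_j(L_j^+-L_j^-).
\]
This operator is skew for $Q$, by Proposition \ref{prop:action}(iii) and Lemma \ref{lem:gamma}. Therefore
\[
Q(\ph,\psi)=\eps^{-n(d+s)}Q\big(\ph(\cdot/\eps),\psi(\cdot/\eps)\big).
\]
We expand in Jack polynomials and use \eqref{eq:pair}. This gives \eqref{eq:scale} with
\[
\ph_\eps(\la)=\int\ph(t)\,\overline{F_\la^{\bar b,\bar a}(\eps t)}\,dm(t),\qquad\psi_\eps(\la)=\int\psi(t)\,\overline{F_\la^{b,a}(\eps t)}\,dm(t).
\]
These kernels are bounded by a fixed polynomial in $t$. Since $z_j(\eps t)=e^{2i\arctan\eps t_j}$, the stated limit follows from \eqref{eq:limit} and dominated convergence.

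Next, $Y_j-\frac12L_j^0$ is a linear combination of permutations. By Proposition \ref{prop:action}(i), rescaling turns $\eps L_j^0$ into $-i\big(T_j+\eps^2(t_jT_jt_j+st_j)\big)$. These operators are equicontinuous on the Schwartz space. Moving $(\eps^2\sum Y_j^2)^h$ from the kernel to $\ph$ shows that $(\eps^2\sum y_j^2)^h\ph_\eps(\la)$ is bounded, which is the decay estimate.

By \eqref{eq:N}, $N(\la)\le C\prod_{j<k}(1+\la_j-\la_k)^{2\te}$. As the differences $\la_j-\la_k$ tend to infinity,
\[
N(\la)\sim2^{nd}n!\,c_\te^{-1}\prod_{j<k}(\la_j-\la_k)^{2\te}.
\]
So on compact subsets of $\Om_p$, \eqref{eq:scale} is asymptotic to a Riemann sum of mesh $2\eps$ for the $p$-th term of \eqref{eq:Qint}. The terms with $\eps\|\la\|$ large are negligible by the decay estimate. If $\Re s<1$, Lemma \ref{lem:gamma}(i) shows that the terms with some $\eps|\la_j|\le\delta$ contribute $O(\delta^{1-\Re s})$ for $\eps\le\delta$. This proves \eqref{eq:Qint}.
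\end{proof}

\begin{thm}\label{thm:Kummer}
For $\la\in\La$ and $x\in\Om_p$, the meromorphic function of $(a,b)\in\C^2$
\[
\prod_{j\le p}\Ga(a+y_j)\prod_{j>p}\Ga(1-b-y_j)\;|\det(x/2)|^{(b-a)/2}\,\Psi^{a,b}_\la(x)
\]
is invariant under $a\leftrightarrow b$.
\end{thm}

\begin{proof}
By analytic continuation we may assume that $a,b$ are generic and $\Re s<1$. Take
\begin{equation}\label{eq:gammaGamma}
\ga(\la)=\prod_j\frac{\Ga(b+y_j)}{\Ga(a+y_j)},\qquad\text{so that}\qquad\kappa_p=\prod_{j>p}\frac{\sin\pi(a-\te(j-1))}{\sin\pi(b-\te(j-1))}
\end{equation}
by the reflection formula. Let $G=(\det X)^hF^{a,b}_\la$ with $h$ large, and let $\widehat\psi\in C_c^\infty(\Om_p)$ be symmetric. Apply \eqref{eq:Qint} to $\ph=\chi_RG$ and let $R\to\infty$, using Lemmas \ref{lem:decay} and \ref{lem:gamma}(iii). We obtain
\[
Q(G,\psi)=\kappa_p\int(\det x)^h\,\Psi^{a,b}_\la\,\overline{\widehat\psi}\;|\det(x/2)|^{-s}dm.
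\]
On the other hand $\ga G=\ga(\la)(\det X)^hF^{b,a}_\la$ by Lemma \ref{lem:gamma}(ii). So
\[
Q(G,\psi)=\ga(\la)\int(\det x)^h\,\Psi^{b,a}_\la\,\overline{\widehat\psi}\,dm.
\]
Hence $\ga(\la)\Psi^{b,a}_\la=\kappa_p|\det(x/2)|^{-s}\Psi^{a,b}_\la$ on $\Om_p$. The reflection formula for the factors with $j>p$ turns this into the claim.
\end{proof}

\section{Parabolic bases for the unitary series}

\subsection{Unitary representations}\label{ssec:reps}

Let $a,b$ be real, and let $\ga\ge0$ be a nonzero solution of \eqref{eq:gamma}. Then $Q$ is a positive semidefinite form on $V_{a,b}$. Permutations are isometric for it, $(L_j^\pm)^*=L_j^\mp$ and $(L_j^0)^*=L_j^0$. The restriction of $\ga$ to a box again satisfies \eqref{eq:gamma}. So we may assume that the support of $\ga$ is a single box $\La_\ga$, and we then call $(a,b,\ga)$ \emph{unitary}.

Let $\cH$ be the completion of $V_{a,b}$ modulo the null space of $Q$. Its symmetric part $\cH_\sym\cong\ell^2(\La_\ga)$ has the orthonormal basis $(N(\la)/\ga(\la))^{1/2}F_\la$, $\la\in\La_\ga$. In this basis $2\sum X_j$ is the symmetric form of the difference operator in \eqref{eq:rec}.

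The following are the basic examples. In each case \eqref{eq:gamma} is checked directly: $(y_j+a)(y_j+b)>0$ for steps inside $\La_\ga$, and the appropriate factor vanishes for steps across its boundary. For groups, compare \cite{Sa2}.

The \emph{complementary series} occur when $(y+a)(y+b)>0$ for all $y\in\Z-\te\{0,\dots,n-1\}$. Here $\La_\ga=\La$, and $\ga$ is given by \eqref{eq:gammaGamma} up to sign.

The \emph{discrete series of signature} $(p,n-p)$, $0<p<n$, are labelled by integers $k>-\te$. Here
\[
a=\te(p-1)+1-k,\qquad b=\te p,\qquad s=1-\te-k,
\]
the box is $\La_\ga=\{\la_p\ge k,\ \la_{p+1}\le0\}$, and
\begin{equation}\label{eq:discrete}
\ga(\la)=\prod_{j\le p}\frac{\Ga(b+y_j)}{\Ga(a+y_j)}\prod_{j>p}\frac{\Ga(1-a-y_j)}{\Ga(1-b-y_j)}.
\end{equation}

The \emph{singular series of signature} $(p,q)$ have $\ell=n-p-q\ge1$. Here $a=1+\te(p+\ell-1)$, $b=\te p$, and $\La_\ga=\{\la_{p+1}=\dots=\la_{p+\ell}=0\}$.

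\begin{prop}\label{prop:sa}
Let $(a,b,\ga)$ be unitary. The elements of $V_{a,b}$ are analytic vectors for every linear combination of permutations and the $L_j^\pm,L_j^0$. The closures of $X_1,\dots,X_n$ are strongly commuting self-adjoint operators on $\cH$, and $V_{a,b}$ is a core for every polynomial in them. The same holds for the principal series, where $b=\bar a$ and $\ga=1$.
\end{prop}

\begin{proof}
Let $V_R$ be the sum of the $\cP_\la$ with $\max|\la_j|\le R$. By Proposition \ref{prop:action}(ii), $L_n^\pm$ maps an orthogonal basis to an orthogonal family. By \eqref{eq:gamma} it multiplies the $Q$-norms by $|(y_j+a)(y_j+b)|^{1/2}$. Also $L_n^0-2Y_n$ is bounded. So each $L_j^\pm$ and $L_j^0$ maps $V_R$ to $V_{R+1}$ with norm at most $C(1+R)$. This proves analyticity, and Nelson's theorem \cite{Ne} gives the second claim.

The joint spectral measure of a vector $F\in V_{a,b}$ has an exponential moment. So polynomials are dense in its $L^2$-space, also after multiplying the measure by a positive polynomial. Hence the closure of a polynomial in $X$ on $V_{a,b}$ contains all vectors $g(X)F$ with $g$ bounded, and these span a core.
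\end{proof}

\subsection{The spectral measure}\label{ssec:measure}

Write $\La_\ga=\La\cap(I_1\times\dots\times I_n)$. Let $p$ be maximal such that $I_1,\dots,I_p$ are unbounded above. Let $q$ be maximal such that $I_{n-q+1},\dots,I_n$ are unbounded below. We call $\ga$ \emph{regular} if $p+q\ge n$, and \emph{singular} otherwise.

\begin{prop}\label{prop:measure}
Let $(a,b,\ga)$ be unitary. There is a nonzero symmetric measure $\mu$ on $\R^n$ such that
\[
\int g\,d\mu=\lim_{\eps\downarrow0}\eps^{n(d-s)}\sum_\la\ga(\la)N(\la)g(2\eps\la),\qquad Q(\ph,\psi)=\int\widehat\ph\;\overline{\widehat\psi}\,d\mu
\]
for symmetric $g\in C_c(\R^n)$ and $\ph,\psi\in\cS$.

If $\ga$ is regular, then $s<1$ and
\begin{equation}\label{eq:mureg}
d\mu=\sum_{r=n-q}^p\kappa_r\,\mathbf 1_{\Om_r}\,|\det(x/2)|^{-s}\,dm,\qquad\kappa_r>0.
\end{equation}
If $\ga$ is singular and $\ell=n-p-q$, then $s=1+\te(\ell-1)$. In this case $\mu$ is a positive multiple of the symmetrization of the measure
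\begin{equation}\label{eq:musing}
\prod_{j=1}^{p+q}|x_j|^{\te(\ell+1)-1}\prod_{1\le j<k\le p+q}|x_j-x_k|^{2\te}\,dx_1\cdots dx_{p+q}
\end{equation}
on the set $x_1,\dots,x_p>0>x_{p+1},\dots,x_{p+q}$, with the other $\ell$ coordinates equal to $0$.
\end{prop}

\begin{proof}
Take $\ph=\psi$ with $\widehat\ph(0)\ne0$. All terms in \eqref{eq:scale} are then nonnegative, so every partial sum is at most $Q(\ph,\ph)$.

Let $\ga$ be regular. By Lemma \ref{lem:gamma}(i), $\kappa_r>0$ exactly for $n-q\le r\le p$. Passing to the limit on compact subsets of such an $\Om_r$ shows that $|\widehat\ph|^2|\det x|^{-s}$ is $dm$-integrable on $\Om_r$. This forces $s<1$. Now \eqref{eq:Qint} applies, and its proof also gives the limit formula for $g$.

Let $\ga$ be singular. The middle coordinates $\la_{p+1},\dots,\la_{n-q}$ take finitely many values on $\La_\ga$. Sum $\ga N$ over these values. By Lemma \ref{lem:gamma}(i) and \eqref{eq:N}, the result is at most
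\[
C\prod_j(1+|\la_j|)^{2\te\ell-s}\prod_{j<k}(1+\la_j-\la_k)^{2\te},
\]
with products over the $p+q$ outer indices. It is asymptotic to a positive multiple of $\prod|\la_j|^{2\te\ell-s}\prod(\la_j-\la_k)^{2\te}$ as the outer coordinates and their differences tend to infinity. So, on compact sets where the outer coordinates are nonzero, \eqref{eq:scale} is asymptotic to $\eps^\delta$ times a convergent Riemann sum in $p+q$ variables, where
\[
\delta=n(d-s)-(n-\ell)\big(1-s+2\te\ell+\te(n-\ell-1)\big)=\ell\big(1+\te(\ell-1)-s\big).
\]
Boundedness of the partial sums gives $\delta\ge0$. Then $2\te\ell-s\ge\te(\ell+1)-1>-1$. So the terms near the coordinate hyperplanes and near infinity are negligible, as in Proposition \ref{prop:scale}. Thus $Q$ vanishes on $\cS$ if $\delta>0$, and it is given by \eqref{eq:musing} if $\delta=0$.

It remains to exclude $\delta>0$. Choose distinct $\zeta_0,\dots,\zeta_n\in\T$. The symmetric open sets $\{z:z_j\ne\zeta_k\text{ for all }j\}$, $0\le k\le n$, cover $\T^n$. By a partition of unity, every symmetric smooth $f$ is a sum of rotations of elements of $\cS$. Rotations commute with $\ga$, so they preserve $Q$. If $Q$ vanished on $\cS$, the Cauchy-Schwarz inequality would give $Q(F_\la,F_\la)=0$ for all $\la$. This contradicts $\ga\ne0$.
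\end{proof}

Let $\cH_0$ be the closure of $\cS$ in $\cH_\sym$. By Proposition \ref{prop:measure}, $\ph\mapsto\widehat\ph$ extends to a unitary operator
\[
\Theta:\cH_0\to L^2_\sym(\R^n,\mu).
\]
Let $g$ be a real symmetric polynomial. By Lemma \ref{lem:gamma}(iii), $\cS$ lies in the domain of $g(X)$, and $\Theta g(X)=g\,\Theta$ on $\cS$. Multiplication by $g$ is essentially self-adjoint on $\cS$. Hence $\cH_0$ reduces $g(X)$, and $\Theta$ diagonalizes it there.

\subsection{Completeness}\label{ssec:complete}

We still have to decide whether $\cH_0=\cH_\sym$. For $n=1$ the corresponding step in \cite{Gr} is to show that $0$ is not an eigenvalue.

\begin{prop}\label{prop:kernel}
Let $(a,b,\ga)$ be unitary.

\textup{(i)} $\cH_\sym\ominus\cH_0\subset\ker\det X$. If $\ga$ is regular, this space is the whole kernel of $\det X$ in $\cH_\sym$.

\textup{(ii)} $\cH_0=\cH_\sym$ if $s\ge0$, if $\La_\ga=\La$, or if $s<-d$.
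\end{prop}

\begin{proof}
(i) For large $h$ we have $(\det X)^hF_\la\in\cH_0$, by Lemmas \ref{lem:decay} and \ref{lem:gamma}(iii). The $F_\la$ span a core for $(\det X)^h$ in $\cH_\sym$. So a vector orthogonal to $\cH_0$ lies in $\ker(\det X)^h=\ker\det X$. For regular $\ga$ the set $\{\det x=0\}$ is $\mu$-null, so $\det X$ is injective on $\cH_0$.

(ii) If $s\ge0$, then $\ga$ is bounded. So $\chi_RF_\la\to F_\la$ in $\cH$ by dominated convergence on $\T^n$.

If $\La_\ga=\La$ and $s<0$, then $(b,a,1/\ga)$ is unitary and regular, with positive $s$. By the previous case and (i), $\det X$ is injective for these data. The operator $\ga$ is a unitary equivalence between the two representations. So $\det X$ is injective on $\cH_\sym$, and (i) applies.

Let $s<-d$. The kernel of $\det X$ is the closed span of the kernels of the $X_j$. By symmetry it suffices to prove $\ker X_1=0$. Put $Z=T_1t_1$. By Proposition \ref{prop:action}(i),
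\[
Z=\tfrac12(L_1^+-L_1^-)+\tfrac12(1+\te S_1-s).
\]
The first term is essentially skew-adjoint by Proposition \ref{prop:sa}. The second is bounded and self-adjoint, with spectrum in $[\frac12(2-d-s),\frac12(d-s)]$. Hence the closure of $Z$ generates a group, with
\begin{equation}\label{eq:growth}
\|e^{rZ}\|\le e^{r(d-s)/2}\quad(r\ge0),\qquad\|e^{rZ}\|\le e^{r(2-d-s)/2}\quad(r\le0).
\end{equation}
The operator $t_1T_1t_1+st_1=iL_1^0-T_1$ preserves $V_{a,b}$, and
\[
T_1(t_1T_1t_1+st_1)=Z(Z+s).
\]
So a vector $v\in\ker X_1$ is orthogonal to $Z(Z+s)V_{a,b}$.

For $F\in V_{a,b}$, the function $\phi(r)=Q(e^{rZ}F,v)$ is real analytic on $\R$, because $F$ is an analytic vector for $Z$. All derivatives of $\phi''+s\phi'$ vanish at $0$. Thus $\phi(r)=c_1+c_2e^{-sr}$. Since $s<-d$, we have $2-d-s>0$ and $\frac12(d-s)<-s$. By \eqref{eq:growth}, letting $r\to-\infty$ gives $c_1=0$, and letting $r\to+\infty$ gives $c_2=0$. Hence $Q(F,v)=0$ for all $F$, and $v=0$.
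\end{proof}

For singular $\ga$ the measure $\mu$ lives on $\{\det x=0\}$, where Definition \ref{def:Psi} does not apply. There we define $\Psi_\la$ as the limit of $\widehat{\chi_RF_\la}$ in $L^2(\mu)$. This limit exists by the proof of Proposition \ref{prop:kernel}(ii), since $s\ge1$.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $\te>0$. Let $(a,b,\ga)$ be unitary, and let $\mu$ be the measure \eqref{eq:mureg} or \eqref{eq:musing}. Suppose that $s\notin[-d,0)$ or that $\La_\ga=\La$. Then
\[
\int_{\R^n}\Psi_\la\overline{\Psi_{\la'}}\,d\mu=\frac{\ga(\la)}{N(\la)}\,\delta_{\la\la'},\qquad\la,\la'\in\La,
\]
and the $\Psi_\la$ with $\la\in\La_\ga$ form an orthogonal basis of $L^2_\sym(\R^n,\mu)$. The unitary operator $F_\la\mapsto\Psi_\la$ takes $g(X)$ to multiplication by $g$, for every symmetric polynomial $g$. In particular the joint spectrum of these operators is simple.

In the remaining cases, $F_\la\mapsto\Psi_\la$ extends to a partial isometry of $\cH_\sym$ onto $L^2_\sym(\R^n,\mu)$ with the same intertwining property, and its kernel is the kernel of $\det X$.
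\end{thm}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cH_0$. We have $Q(F_\la,F_{\la'})=\delta_{\la\la'}\ga(\la)/N(\la)$. So by Proposition \ref{prop:kernel} and the properties of $\Theta$, it is enough to show that $\Theta\Pi F_\la=\Psi_\la$. For singular $\ga$ this is the definition.

Let $\ga$ be regular, and put $G=(\det X)^hF_\la$ with $h$ large. Then $\chi_RG\to G$ in $\cH_0$. So $\widehat{\chi_RG}$ tends to $\Theta G=(\det x)^h\,\Theta\Pi F_\la$ in $L^2(\mu)$. By Lemma \ref{lem:decay} it also tends pointwise to $(\det x)^h\Psi_\la$. Since $\det x\ne0$ holds $\mu$-almost everywhere, the theorem follows.
\end{proof}

\begin{rem}
(i) The theorem covers all complementary series, where $\kappa_r$ is the product of sines in \eqref{eq:gammaGamma} up to a common sign. It also covers all singular series. For the discrete series \eqref{eq:discrete} with $k>2+\te(n-2)$ or $k\le1-\te$, it gives an orthogonal basis on the single chamber $\Om_p$, with
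\[
\int_{\Om_p}\Psi_\la\overline{\Psi_{\la'}}\,|\det(x/2)|^{k+\te-1}\,dm=\frac{\ga(\la)}{N(\la)}\,\delta_{\la\la'}.
\]
For the finitely many other $k$ we expect the same, but have not proved that $\ker\det X=0$.

(ii) For $n=1$ and $x>0$,
\[
\Psi_\la(x)=\frac{\sqrt{2\pi}}{\Ga(a+\la)}\,x^se^{-x}\,U(1-b-\la;1+s;2x).
\]
Theorem \ref{thm:Kummer} is then Kummer's transformation for $U$. Theorem \ref{thm:principal} with $a=\eps+\frac12-i\rho$ is the orthogonality theorem of \cite[\S2]{Gr}, in the variable $2x$. For $\la=0$ and the values of $\te$ coming from Jordan algebras, Theorem \ref{thm:Kummer} is the functional equation of \cite{Sh} on the open orbits, up to normalization.

(iii) For $\te=1$, both $P_\la$ and $J$ are quotients of determinants. It follows that $\Psi_\la(x)$ is a multiple of $\det\big(\psi_{y_j}(x_k)\big)/\prod_{j<k}(x_j-x_k)$, where $\psi_y$ are the one-variable functions with the same $a$ and $b$. For $n=2$ and signature $(1,1)$, the numerator on $x_1>0>x_2$ is $e^{x_2-x_1}$ times a product of Laguerre polynomials in $2x_1$ and $-2x_2$. Such products are the uncoupled basis of \cite{Gr} for the tensor product of a positive and a negative discrete series representation. The discrete series of mixed signature can therefore be regarded as interacting versions of that tensor product.
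\end{rem}

\end{document}
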